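\documentclass[a4paper,UKenglish]{lipics-v2019}
\usepackage{microtype}

\title{Determinization of Büchi Automata: The Trade-off between States and Rabin Pairs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{States versus Rabin Pairs in Büchi Determinization}
\authorrunning{Claude}
\Copyright{Claude}
\hideLIPIcs
\nolinenumbers

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\hist}{\mathsf{hist}}
\newcommand{\rab}{\mathsf{rab}}
\newcommand{\cmp}{\mathsf{cmp}}
\newcommand{\pre}[1]{{\downarrow}#1}
\newcommand{\spre}[1]{{\downarrow^{\circ}}#1}

\begin{document}
\maketitle

\begin{abstract}
The number of states needed to turn a Büchi automaton with $n$ states into a deterministic Rabin automaton is known exactly. With acceptance on transitions, it is the number $\hist(n)\approx(1.65n)^n$ of history trees. The constructions that attain this bound use exponentially many Rabin pairs, and it has been open how many pairs are really needed. In this paper we determine the trade-off between the two resources, up to a polylogarithmic factor in the exponent. With $k\ge n$ pairs, $\hist(n)\cdot\exp(2n^2/k)$ states suffice, and for $k\le 2^{c\sqrt n}$, where $c>0$ is a constant, $\hist(n)\cdot\exp(\Omega(n^2/(k\log^6(2k/n))))$ states are necessary. So the optimal number of states is reached up to a constant factor with about $n^2$ pairs, and not with substantially fewer. Reaching it exactly takes $\Theta(2^{n/2})$ pairs. The lower bounds rest on the view of Safra trees as tuples of sets in which neighbours can be merged, which lets us locate partial Safra trees inside an arbitrary Rabin automaton.
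\end{abstract}

\section{Introduction}

Büchi automata \cite{Buchi} recognize the $\omega$-regular languages and are the usual target when temporal specifications are translated into automata. Synthesis and probabilistic verification often require the automaton to be deterministic. The Büchi condition is too weak for this, and its classical replacement is the Rabin condition. A Rabin automaton has two size parameters, the number of states and the number of pairs in its acceptance condition.

Safra \cite{Safra} translates a Büchi automaton with $n$ states into a deterministic Rabin automaton with $2^{\mc O(n)}n^{2n}$ states and $\mc O(n)$ pairs. Its states are trees whose nodes carry names, and there is one pair per name. Piterman \cite{Piterman} assigns the names by age and obtains a parity automaton. It has $\mc O(n!^2)$ states \cite{Schewe} and can be read as a Rabin automaton with $n$ pairs. For parity and Streett automata, this approach is optimal up to a constant factor \cite{SV}. For Rabin automata, Schewe \cite{Schewe} observed that the names can be dropped altogether. Only $\hist(n)\in o((1.65n)^n)$ states remain, the \emph{history trees}, and Colcombet and Zdanowski \cite{CZ} proved that not a single one can be saved when acceptance is defined on transitions.

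Without names, however, one needs a pair for each of the $2^{n-1}$ places where a node can occur. This limitation of the tight bound is pointed out in \cite{SV}. Tian and Duan \cite{TD} ask how far the number of pairs can be reduced while keeping the state complexity, and they bring it down to $\mc O(2^{n/2})$.\footnote{The same preprint states a bound for parity automata that is incompatible with the lower bound in \cite{SV}. We do not use it.} We know of no published construction with polynomially many pairs and $n^{n+o(n)}$ states, and of no result showing that a bound on the pairs forces more than $\hist(n)$ states.

In this paper we show how the number of states depends on the number $k$ of pairs. Our starting point is the work of Löding and Pirogov \cite{LP}. They write a Safra tree as a tuple of sets, called a slice, on which transitions can be computed without looking at the tree, and they show that neighbouring sets may be merged as long as the old nodes are left alone. They also observe that the successor of a state is not unique, and suggest using this freedom to keep the automaton small. We use the merges for the lower bounds, and a freedom of the same kind for the upper bound. We obtain three results:
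\begin{itemize}
\item With $k\ge n$ pairs, at most $\hist(n)\cdot\exp(2n^2/k)$ states are needed. In particular, $\mc O(n^2/\varepsilon)$ pairs suffice for $(1+\varepsilon)\hist(n)$ states.
\item The exponent $n^2/k$ is optimal up to a factor $\mc O(\log^6(2k/n))$, for all $k$ up to $2^{c\sqrt n}$. Hence every construction with $\mc O(n)$ pairs loses a factor $2^{\Omega(n)}$, and every construction with $\mc O(\hist(n))$ states needs $\Omega(n^2/\log^6 n)$ pairs.
\item Every construction with exactly $\hist(n)$ states needs at least $2^{\lfloor n/2\rfloor-1}$ pairs. So the bound of Tian and Duan is optimal up to a constant factor.
\end{itemize}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:upper} gives the construction. Section~\ref{sec:slices} introduces the slices that we need, and Section~\ref{sec:extract} shows how to find them in an arbitrary Rabin automaton. The lower bounds follow in Section~\ref{sec:lower}, and Section~\ref{sec:discussion} lists what remains open. Two counting arguments are deferred to the appendix.

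\section{Preliminaries}
\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$ and take logarithms to base $2$. A \emph{nondeterministic Büchi automaton} (NBA) is a tuple $\mc A=(Q,\Sigma,\Delta,Q_0,F)$ with transitions $\Delta\subseteq Q\times\Sigma\times Q$, initial states $Q_0$ and accepting transitions $F\subseteq\Delta$. It accepts an infinite word if some run on it uses $F$ infinitely often.

A \emph{transition-based deterministic Rabin automaton} (TDRA) has one initial state, a possibly partial transition function, and a finite set of \emph{pairs}. Each pair declares some transitions \emph{green} and some \emph{red}. A run is accepting if for some pair it takes green transitions infinitely often and red ones only finitely often. We use the standard fact that if two loops at the same state are rejecting when repeated forever, then so is their concatenation. Let $\rab(n,k)$ be the least $N$ such that every NBA with $n$ states has an equivalent TDRA with at most $N$ states and at most $k$ pairs.

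A \emph{forest} over a set $X$ consists of a finite prefix-closed set of \emph{positions} in $\{0,1\}^*$ and a partition of $X$ into non-empty \emph{labels}, one for each position. We read $p0$ as the oldest child of $p$ and $p1$ as its next younger sibling. The \emph{region} of $p$ is the union of the labels of $p$ and of its extensions. So a forest over $X\ne\emptyset$ is given by a partition of $X$ into sets $D$, $O\neq\emptyset$ and $Y$, together with forests over $D$ and $Y$. Let $f(s)$ be the number of forests over a set of size $s$, with $f(0)=1$.

A \emph{history tree} over $Q$ consists of a root with a non-empty label $O\subseteq Q$, and of a forest over a subset of $Q\setminus O$. As in \cite{LP}, each state is listed only at the deepest node that holds it. We count the root as one more position, so a history tree has at most $n=|Q|$ positions. The number of history trees over $Q$ is $\hist(n)$.

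\begin{theorem}[\cite{Schewe}; see \cite{CZ,SV} for accepting transitions]
\label{thm:history}
Every NBA has an equivalent TDRA $\mc H$ whose states are history trees and whose pairs are indexed by positions. If a transition from $T$ to $T'$ is not red for $p$, then $p$ is a position of both $T$ and $T'$.
\end{theorem}

\section{Naming the Nodes of History Trees}
\label{sec:upper}

To use only $k\ge n$ pairs, we give the positions of the current tree distinct names from $[k]$. A position that is never red again must eventually keep its name. Naming by age achieves this, but then the state has to remember the order of the ages. Instead, we give each position a fixed list of preferred names, like a probe sequence in uniform hashing. A surviving position may change its name, but only to one that it prefers. This leaves enough freedom to steer every transition into a small set of namings.

Formally, fix for each position $p$ a linear order $\prec_p$ on $[k]$, where smaller means preferred. A \emph{naming} of a history tree $T$ is an injective map $\nu$ from its positions to $[k]$. A naming $\nu'\neq\nu$ \emph{improves} $\nu$ if $\nu'(p)\preceq_p\nu(p)$ for all $p$. A naming is \emph{optimal} if it cannot be improved. This is Pareto optimality as studied for house allocation \cite{ACMM}.

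The states of the new automaton $\mc H_k$ are the pairs $(T,\nu)$ with $\nu$ optimal for $T$. The initial state is the initial tree of $\mc H$ with any optimal naming. Suppose that $\mc H$ moves from $T$ to $T'$ on a letter $a$, and let $P$ be the set of positions for which this transition is not red. Restrict $\nu$ to $P$, extend it in some fixed way to a naming of $T'$, and improve the result until it is optimal. This gives a naming $\nu'$ with
\begin{equation}
\label{eq:improve}
\nu'(p)\preceq_p\nu(p)\qquad\text{for all }p\in P,
\end{equation}
and $(T',\nu')$ is the $a$-successor of $(T,\nu)$. The transition is red for $c\in[k]$ unless there is some $p\in P$ with $\nu(p)=\nu'(p)=c$. It is green for $c$ if there is such a $p$ and the transition of $\mc H$ is green for $p$.

\begin{lemma}
For every choice of the orders, $\mc H_k$ is equivalent to $\mc H$.
\end{lemma}
\begin{proof}
Let a run of $\mc H$ be accepting because of $p$. From some time on $p\in P$, so by \eqref{eq:improve} its name changes only finitely often. Its final name witnesses acceptance in $\mc H_k$. Conversely, let a run of $\mc H_k$ be accepting because of $c$. Once $c$ is no longer red, the same position $p$ carries the name $c$ forever, since namings are injective. This position is never red again, and it is green whenever $c$ is.
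\end{proof}

It remains to choose orders that admit few optimal namings. Random orders do, as shown in Appendix~\ref{app:namings}.

\begin{lemma}
\label{lem:namings}
If the orders $\prec_p$ are chosen independently and uniformly, then a tree with $m\le k$ positions has on average at most $\exp(2m^2/k)$ optimal namings.
\end{lemma}

Summing over all history trees gives the upper bound.

\begin{theorem}
\label{thm:upper}
For all $k\ge n$ we have $\rab(n,k)\le\hist(n)\cdot\exp(2n^2/k)$.
\end{theorem}

\section{Slices with Gaps}
\label{sec:slices}

The lower bounds use the \emph{full automaton} $\mc F_n$, as in \cite{Yan,CZ}. Its state set is $Q=[n]$, and all states are initial. Its letters are all sets of edges $a\subseteq Q\times Q$ in which some edges are declared accepting, and its transitions on $a$ are the edges of $a$.

Listing the labels of a history tree in post-order yields its slice in the sense of \cite{LP}. Suppose that we care only about $m$ old nodes. We keep their labels and merge all the sets between two of them into one. The resulting tuple can be updated without knowing the merged parts, and even without knowing how the $m$ nodes are arranged in the tree. Such tuples also occur in Büchi complementation, as tight level rankings \cite{FKV}.

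\begin{definition}
A \emph{slice} of \emph{order} $m\geq1$ is a tuple $\sigma=(X_1,O_1,\dots,X_m,O_m)$ of pairwise disjoint subsets of $Q$. The \emph{nodes} $O_j$ are non-empty, and the \emph{gaps} $X_j$ may be empty. A slice \emph{marked at $i$} has one further non-empty set $Z$, disjoint from the others, directly to the left of $X_i$. The \emph{type} of a slice consists of its order and, if it is marked, the index $i$. We write $Q_\sigma$ for the union of its sets.
\end{definition}

The successor $\sigma a$ on a letter $a$ is defined as follows. Every edge $(q,q')$ of $a$ with $q\in Q_\sigma$ proposes a place for $q'$. This is the place of $q$, except that an accepting edge leaving $O_j$ proposes $X_j$. The state $q'$ goes to the leftmost place proposed for it. The step is \emph{legal} if all nodes, and $Z$ if present, remain non-empty. For example, the letter with edges $(1,1)$, $(2,2)$ and an accepting edge $(2,3)$ takes $(\{3\},\{1\},\emptyset,\{2\})$ to $(\emptyset,\{1\},\{3\},\{2\})$.

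We use two kinds of merge. They remove a node $O$, other than the last one, in two stages:
\[
(\dots,D,O,Y,O_i,\dots)\ \longmapsto\ (\dots,Z,Y,O_i,\dots)\ \longmapsto\ (\dots,X_i,O_i,\dots),
\]
where $Z=D\cup O$ and $X_i=Z\cup Y$. The slice in the middle is marked at $i$. We call the slice on the left a \emph{refinement} of the one on the right at its $i$-th gap. In the tree, $O$ is the label of the new node, $D$ holds its descendants, and $Y$ holds its younger siblings with their descendants.

\begin{lemma}
\label{lem:basic}
Let $w$ be a finite word that labels a legal walk from $\sigma$.
\begin{enumerate}
\item Along a path of $\mc F_n$ over $w$ that starts in $Q_\sigma$, the place of the current state never moves to the right. It moves to the left whenever an accepting edge leaves a node.
\item If $\bar\sigma$ arises from $\sigma$ by merges, then $w$ is legal from $\bar\sigma$, and $\bar\sigma w$ arises from $\sigma w$ by the same merges.
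\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is immediate from the definition of a step. For the second, a merge maps places to places monotonically and maps the proposal of each edge to its proposal in the merged slice. So it commutes with taking the leftmost proposal. Legality is preserved because $Z\supseteq O$.
\end{proof}

The first claim has a consequence that we use repeatedly:
\begin{itemize}
\item[$(*)$] If $w$ and $w'$ label legal walks from an unmarked slice $\bar\sigma$ back to $\bar\sigma$, then every accepting run on $(ww')^\omega$ from $Q_{\bar\sigma}$ eventually stays in one gap.
\end{itemize}

From now on, slices are unmarked unless stated otherwise. A \emph{completion} of $\sigma$ is a choice of a forest over each of its gaps. The number of completions is $\cmp(\sigma)=\prod_j f(|X_j|)$. If $X_i\ne\emptyset$, then $\cmp(\sigma)$ is the sum of $\cmp(\sigma')$ over all refinements $\sigma'$ at the $i$-th gap. The slices of order $1$ together with their completions are exactly the history trees.

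\section{From Rabin Automata to Slices}
\label{sec:extract}

Fix a TDRA $\mc B$ for $L(\mc F_n)$ with $N$ states and $k$ pairs. We show that $\mc B$ has to grow history trees node by node, and that it has to choose a pair for each new node. If two different nodes receive the same pair, then $\mc B$ needs additional states.

A \emph{configuration} is a pair $(b,\sigma)$ of a state of $\mc B$ and a possibly marked slice, such that some word leads $\mc B$ to $b$ and leads $\mc F_n$ to exactly the states in $Q_\sigma$. Then $\mc B$ accepts from $b$ the words that $\mc F_n$ accepts from $Q_\sigma$. In particular, $b$ determines $Q_\sigma$, as one sees from the letters that consist of a single accepting self-loop. If $a$ is legal from $\sigma$, then $b$ has an $a$-successor $b'$, because $Q_{\sigma a}\neq\emptyset$, and $(b',\sigma a)$ is again a configuration.

The configurations of one type and their legal steps form a finite graph. A \emph{component} is a bottom strongly connected component of such a graph. Every non-empty set of configurations that is closed under legal steps contains a component. For a component $K$, let
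\[
B(K,\sigma):=\{b\mid (b,\sigma)\in K\}.
\]

Let $\sigma$ and $\sigma'$ have the same type. Choose \emph{representatives} $r_j\in O_j$, and also $r\in Z$ if the slices are marked. Consider the letter with non-accepting edges from $r_j$ to all of $O'_j$, accepting edges from $r_j$ to all of $X'_j$, and accepting edges from $r$ to all of $Z'$. It takes $\sigma$ to $\sigma'$. Hence $B(K,\sigma')\neq\emptyset$ for every slice $\sigma'$ of the type of $K$.

A \emph{tour} of $(b,\sigma)\in K$ is the label of a closed walk from $(b,\sigma)$ that starts with this letter, for $\sigma'=\sigma$, and uses every edge of $K$. Tours exist for every choice of representatives.

\begin{lemma}
\label{lem:tour}
Let $w$ be a tour of $(b,\sigma)$.
\begin{enumerate}
\item Every path of $\mc F_n$ over $w$ starts in a representative.
\item Every state in $X_j\cup O_j$ is the end of a path over $w$ from $r_j$. For states in $X_j$, this path can be chosen to contain an accepting edge.
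\item $\mc B$ accepts $w^\omega$ from $b$ if and only if $\sigma$ is marked.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim holds by the choice of the first letter. For the second, trace the state back along edges whose proposal was followed. The trace stays in the same place, except that it may pass from $X_j$ to $O_j$ over an accepting edge. It must end in a representative, which can only be $r_j$.

If $\sigma$ is marked, tracing back $r$ gives a path from $r$ to $r$ whose first edge is accepting. So $w^\omega$ is accepted. If $\sigma$ is unmarked, no path over $w$ starts in a gap, and $w^\omega$ is rejected by $(*)$.
\end{proof}

By the third claim, every marked component has a pair that is green on some of its edges and red on none. Now let $K$ be an unmarked component of order $m<n$, and let $i\in[m]$. We fix, once and for all,
\begin{itemize}
\item a component $M(K,i)$ of slices marked at $i$, whose configurations merge into $K$,
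\item a pair $c(K,i)$ that is green on some edge of $M(K,i)$ and red on none, and
\item an unmarked component $K\langle i\rangle$ of order $m+1$, whose configurations merge into $M(K,i)$.
\end{itemize}
These components exist. In both cases, the configurations that merge into the given component form a closed set by Lemma~\ref{lem:basic}. The first set is non-empty because some slice of order $m$ has $X_i\neq\emptyset$, and the second because we can take $O=Z$.

\begin{lemma}
\label{lem:split}
If $K$ has order $1$, then the sets $B(K,\sigma)$ are pairwise disjoint. If $K$ and $\sigma$ have order $m<n$, then the sets $B(K\langle i\rangle,\sigma')$, for the refinements $\sigma'$ of $\sigma$ at the $i$-th gap, are pairwise disjoint subsets of $B(K,\sigma)$.
\end{lemma}
\begin{proof}
We show two claims. Together they give the second statement, and claim (b) gives the first because $b$ determines $Q_\sigma$.

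\textbf{(a)} \emph{If $(b,\sigma_1),(b,\sigma_2)\in M(K,i)$ both merge to $(b,\sigma)$, then $\sigma_1=\sigma_2$.}

Otherwise, by symmetry, some state $r$ lies in the marked set $Z_1$ of $\sigma_1$ but not in the marked set $Z_2$ of $\sigma_2$. In $\sigma_2$, the state $r$ then lies in the gap to the right of $Z_2$. Take a tour $w_1$ of $(b,\sigma_1)$ with representative $r$, and any tour $w_2$ of $(b,\sigma_2)$. The pair $c(K,i)$ makes $\mc B$ accept $(w_1w_2)^\omega$ from $b$. By $(*)$, some run on this word eventually stays in a gap of $\sigma$. It begins each tour in a representative, and the only representatives inside a gap of $\sigma$ are those of $Z_1$ and $Z_2$. So over $w_2$ the run leads from $Z_2$ to $r$, which is a move to the right. This contradicts Lemma~\ref{lem:basic}.

\textbf{(b)} \emph{If $(b,\sigma_1)$ and $(b,\sigma_2)$ lie in unmarked components and differ at most in how one union $X_j\cup O_j$ is divided, then $\sigma_1=\sigma_2$.}

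Otherwise, by symmetry, some state $r_1$ lies in the $j$-th node of $\sigma_1$ and in the $j$-th gap of $\sigma_2$. Let $r_2$ be in the $j$-th node of $\sigma_2$, and take tours $w_1$ and $w_2$ with these representatives. By Lemma~\ref{lem:tour}, there is a path from $r_1$ to $r_2$ over $w_1$, and a path with an accepting edge from $r_2$ to $r_1$ over $w_2$. So $(w_1w_2)^\omega$ is accepted from $b$. But both tours are rejecting loops at $b$, which is impossible in a Rabin automaton.
\end{proof}

Let $\mu(\sigma)$ be the minimum of $|B(K,\sigma)|$ over all components $K$ of the type of $\sigma$. Then $\mu(\sigma)\ge1$, and Lemma~\ref{lem:split} gives
\begin{equation}
\label{eq:mu}
N\ge\sum_{\sigma\text{ of order }1}\mu(\sigma),
\qquad\qquad
\mu(\sigma)\ge\sum_{\sigma'}\mu(\sigma'),
\end{equation}
where $\sigma'$ ranges over the refinements at any one non-empty gap. By induction, $\mu(\sigma)\ge\cmp(\sigma)$. This already yields the bound $N\ge\hist(n)$ of \cite{CZ}. To go beyond it, we compare the pairs that $\mc B$ chooses for different nodes.

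Fix a component $K$ of order $m$. A \emph{position over $K$} is a word $p=iu$ with $i\in[m]$ and $u\in\{0,1\}^*$. Its \emph{depth} $|p|$ is the length of $u$, and its prefixes are the words $iu'$ with $u'$ a prefix of $u$. Let $\pre p$ be the set of prefixes of $p$, and let $\spre p:=\pre p\setminus\{p\}$. The $i$-th gap of a slice of order $m$ is at position $i$. Refining a gap at position $p$ creates a node at $p$, the gap $D$ at $p0$, and the gap $Y$ at $p1$.

For a prefix-closed set $S$ of positions, an \emph{$S$-slice} is a slice obtained from one of order $m$ by refining at all positions in $S$. It is just a slice of order $m+|S|$ whose new nodes and gaps are addressed in this way. For prefix-closed $S'\subseteq S$, we write $\tau|S'$ for the $S'$-slice obtained from an $S$-slice $\tau$ by merging.

Starting from $K[\emptyset]:=K$ and applying our fixed choices along the prefixes of $p$, we get a component $K[\pre p]$ of $\pre p$-slices, provided that $m+|p|<n$. Let $c(p)$ be the pair chosen in the last of these steps. For a $\spre p$-slice $\sigma'$, define the \emph{surplus}
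\[
U(p,\sigma'):=B(K[\spre p],\sigma')\setminus\bigcup_{\sigma''}B(K[\pre p],\sigma''),
\]
where $\sigma''$ ranges over the refinements of $\sigma'$ at $p$. By Lemma~\ref{lem:split},
\begin{equation}
\label{eq:expand}
|B(K[\spre p],\sigma')|=|U(p,\sigma')|+\sum_{\sigma''}|B(K[\pre p],\sigma'')|.
\end{equation}
When the gap at $p$ is non-empty, the surplus consists of states that \eqref{eq:mu} does not count. The next lemma shows that a shared pair creates such states.

\begin{lemma}
\label{lem:surplus}
Let $p$ and $v$ be positions over $K$ with $c(p)=c(v)$, neither a prefix of the other. Then $p$ has a prefix $u\notin\pre v$ such that for every $\spre u$-slice $\sigma'$,
\[
|U(u,\sigma')|\ \ge\ \sum_\tau\mu(\tau),
\]
where $\tau$ ranges over the $(\spre u\cup\pre v)$-slices with $\tau|\spre u=\sigma'$.
\end{lemma}
\begin{proof}
Let $S$ be empty or of the form $\pre u$ with $u\in\pre p$. Define $\mc C(S)$ as the set of configurations $(b,\tau)$, with $\tau$ an $(S\cup\pre v)$-slice, such that
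\[
(b,\tau|S)\in K[S]\qquad\text{and}\qquad(b,\tau|\pre v)\in K[\pre v].
\]
By Lemma~\ref{lem:basic}, $\mc C(S)$ is closed under legal steps. If $S\subseteq\pre v$, then $\mc C(S)=K[\pre v]$ is non-empty.

We first show that $\mc C(\pre p)$ is empty. Suppose that it contains $(b,\tau)$, and let $\bar\sigma:=\tau|(\pre p\cap\pre v)$. The nodes at $\pre p\setminus\pre v$ lie within one gap of $\bar\sigma$, and those at $\pre v\setminus\pre p$ lie within another. Merge $(b,\tau|\pre p)$ into the marked component in which $c(p)$ was chosen, and take a tour $w$ of the result. Obtain $w'$ from $v$ in the same way. Since $c(p)=c(v)$, the word $(ww')^\omega$ is accepted from $b$. By $(*)$, some run on it eventually stays in one gap of $\bar\sigma$. This run begins each tour in a representative. So the gap is the first of the two when $w$ begins and the second when $w'$ begins, a contradiction.

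Now let $u$ be the shortest prefix of $p$ with $\mc C(\pre u)=\emptyset$. Then $u\notin\pre v$, and $\mc C(\spre u)$ contains a component $K'$. For each $\tau$ as in the statement, we claim that $B(K',\tau)\subseteq U(u,\sigma')$. Let $b\in B(K',\tau)$. Then $b\in B(K[\spre u],\sigma')$. Suppose that also $b\in B(K[\pre u],\sigma'')$ for a refinement $\sigma''$ of $\sigma'$ at $u$. As $u\notin\pre v$, the slices $\tau$ and $\sigma'$ have the same gap at $u$. Dividing this gap in $\tau$ as it is divided in $\sigma''$ gives a configuration in $\mc C(\pre u)$, which is impossible.

Finally, distinct slices $\tau$ in the sum have the same $\tau|\emptyset$ but distinct $\tau|\pre v$. Applying Lemma~\ref{lem:split} along $\pre v$ shows that the sets $B(K[\pre v],\tau|\pre v)$ are pairwise disjoint. So are their subsets $B(K',\tau)$, each of which has at least $\mu(\tau)$ elements.
\end{proof}

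\section{The Lower Bounds}
\label{sec:lower}

A single shared pair is enough to exceed $\hist(n)$.

\begin{theorem}
\label{thm:exact}
If $n\ge2$ and $k<2^{\lfloor n/2\rfloor-1}$, then $\rab(n,k)>\hist(n)$.
\end{theorem}
\begin{proof}
Let $\ell:=\lfloor n/2\rfloor-1$, and let $K$ be a component of order $1$. Two of the $2^\ell$ positions of depth $\ell$, say $p$ and $v$, have the same pair. Let $u$ be given by Lemma~\ref{lem:surplus}. Since $1+|\pre p\cup\pre v|\le2\ell+2\le n$, there is a $(\pre p\cup\pre v)$-slice $\tau$. The slice $\sigma':=\tau|\spre u$ has a non-empty gap at $u$, and $U(u,\sigma')\neq\emptyset$.

Put $\sigma:=\tau|\emptyset$. Expand $|B(K,\sigma)|$ by \eqref{eq:expand} along the prefixes of $u$, always continuing with the term that leads to $\sigma'$. Bounding the remaining terms by $\cmp$ gives $|B(K,\sigma)|\ge\cmp(\sigma)+1$. Summing over all slices of order $1$ gives $N>\hist(n)$.
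\end{proof}

For smaller $k$, we want to collect a surplus many times. A typical history tree contains many disjoint regions of a moderate size $s$. Suppose that $R$ of them are still unexplored, and choose $\ell$ with $R\cdot2^\ell\ge2k$. Then at least half of their positions of depth $\ell$ share their pair with another one. That partner is present in a fraction of about $2^{-\ell}$ of the completions. So exploring one region should gain a factor $1+\Omega(2^{-\ell})$, and exploring all of them a factor $\exp(\Omega(R^2/k))$.

To make this precise, let $\ell\ge1$ and $s:=144\ell^2$. Call a gap or a region \emph{special} if it has exactly $s$ elements, and \emph{heavy} if it has more than $s/2$. The following estimates are proved in Appendix~\ref{app:forests}.

\begin{lemma}
\label{lem:random}
There is a constant $c_0\in(0,1]$ such that for all $\ell\geq1$:
\begin{enumerate}
\item In a uniformly random forest over $s$ elements, a string $u$ with $|u|\le\ell$ is a position with a heavy region with probability at least $c_0 2^{-|u|}$.
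\item If moreover $|v|=\ell$ and $u$ is not a prefix of $v$, then with probability at least $c_02^{-|u|-\ell}$ this holds and $v$ is a position as well.
\item If $s<n$, then the forest of a uniformly random history tree over $[n]$ has on average at least $c_0n/\ell^3$ positions with a special region.
\end{enumerate}
\end{lemma}

For an integer $R$, let $G(R)$ be the minimum of $\mu(\sigma)/\cmp(\sigma)$ over the slices with at least $R$ special gaps, or $\infty$ if there is none. We know that $G(R)\ge1$. Put $\gamma:=c_0^2\,2^{-\ell-1}$.

\begin{lemma}
\label{lem:gain}
If $R\ge2k/2^\ell$, then $G(R)\ge(1+\gamma)\,G(R-2)$.
\end{lemma}
\begin{proof}
Let $\sigma$ have at least $R$ special gaps, choose $R$ of them, and let $K$ be a component of the type of $\sigma$. The chosen gaps have $R\cdot2^\ell\ge2k$ positions of depth $\ell$, and $c(p)$ is defined for all of them because $s>\ell$. At most $k$ of these positions do not share their pair with another one. So in one of the gaps, say the $i$-th, at least $2^{\ell-1}$ positions $p$ have a partner $v\neq p$ of depth $\ell$ with $c(v)=c(p)$.

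Apply Lemma~\ref{lem:surplus} to each such $p$, and let $A$ be the set of the resulting prefixes. For each $u\in A$, fix a partner $v_u$ for which the lemma produced $u$. A position $u$ has $2^{\ell-|u|}$ extensions of depth $\ell$, so
\begin{equation}
\label{eq:kraft}
\sum_{u\in A}2^{-|u|}\ge\tfrac12 .
\end{equation}

We expand $|B(K,\sigma)|$ by \eqref{eq:expand}, starting at position $i$. A resulting term $|B(K[\pre u],\sigma'')|$ is expanded again if $|u|<\ell$ and $\sigma''$ has a heavy gap at $u0$ or at $u1$. At most one of these gaps is heavy, and we expand at that one. In the end, there are two kinds of terms.

The first kind are the unexpanded terms. Their slices have at least $R-1$ special gaps, and their numbers of completions add up to $\cmp(\sigma)$. Together they contribute at least $G(R-2)\cmp(\sigma)$.

The second kind are the terms $|U(u,\sigma')|$. There is one for every position $u$ of depth at most $\ell$ in the $i$-th gap and every $\spre u$-slice $\sigma'$ with $\sigma'|\emptyset=\sigma$ whose gap at $u$ is heavy. Fix $u\in A$. The slices $\tau$ in Lemma~\ref{lem:surplus} differ from $\sigma$ within at most two gaps, so $\mu(\tau)\ge G(R-2)\cmp(\tau)$. Summed over all these $\sigma'$ and $\tau$, the numbers $\cmp(\tau)$ count the completions of $\sigma$ in which the region of $u$ is heavy and $v_u$ is present. These form a fraction of at least $c_0^2\,2^{-|u|-\ell}$ of all completions. If $v_u$ lies in the $i$-th gap, this is the second part of Lemma~\ref{lem:random}. Otherwise it follows from the first part, because the forests over different gaps are independent. By \eqref{eq:kraft}, the terms of the second kind contribute at least $\gamma\,G(R-2)\cmp(\sigma)$.
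\end{proof}

\begin{theorem}
\label{thm:lower}
There is a constant $c>0$ such that for all $n\geq2$ and $n\le k\le2^{c\sqrt n}$,
\[
\rab(n,k)\ \ge\ \hist(n)\cdot\exp\Bigl(\frac{c\,n^2}{k\log^6(2k/n)}\Bigr).
\]
\end{theorem}
\begin{proof}
Let $\ell$ be the least positive integer with $2^\ell\ge4k\ell^3/(c_0n)$. Then $\ell\geq2$, and by minimality $2^\ell<8k\ell^3/(c_0n)$. Hence $\ell=\mc O(\log(2k/n))$, and $s=144\ell^2<n$ if $c$ is small enough. Put $R_0:=2k/2^\ell$, so that $R_0\le c_0n/(2\ell^3)$. From $G\geq1$ and Lemma~\ref{lem:gain}, induction gives
\[
G(R)\ge(1+\gamma)^{(R-R_0)/2}\qquad\text{for all }R.
\]

Start with the slices of order $1$, and use \eqref{eq:mu} to refine gaps that are neither empty nor special for as long as possible. Each history tree $T$ is a completion of exactly one of the final slices. The special gaps of that slice are exactly the special regions in the forest of $T$, since regions shrink strictly along a branch. Let $R(T)$ be their number. By Jensen's inequality and the third part of Lemma~\ref{lem:random},
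\[
N\ \ge\ \sum_T G(R(T))\ \ge\ \hist(n)\,(1+\gamma)^{(\mathbb E[R(T)]-R_0)/2}\ \ge\ \hist(n)\,(1+\gamma)^{c_0n/(4\ell^3)}.
\]
Since $\ln(1+\gamma)\ge\gamma/2=\Omega(n/(k\ell^3))$, the claim follows.
\end{proof}

Combining the three theorems with the upper bound of \cite{TD}, we get the number of pairs needed for each degree of optimality.

\begin{corollary}
Let $k=k(n)\ge n$.
\begin{enumerate}
\item $\rab(n,k)=\hist(n)\cdot2^{o(n)}$ holds if and only if $k/n\to\infty$.
\item $\rab(n,k)=\mc O(\hist(n))$ holds if $k=\Omega(n^2)$, and only if $k=\Omega(n^2/\log^6n)$.
\item The least $k$ with $\rab(n,k)=\hist(n)$ is in $\Theta(2^{n/2})$.
\end{enumerate}
\end{corollary}

\section{Discussion and Conclusion}
\label{sec:discussion}

We have shown that restricting a deterministic Rabin automaton to $k$ pairs multiplies the cost of Büchi determinization by a factor of roughly $\exp(n^2/k)$. Both bounds come from the same birthday effect. Among the $\Theta(n)$ nodes of a typical history tree, about $n^2/k$ couples compete for the same pair, and the automaton has to remember how these conflicts were resolved. The construction shows that little else has to be stored. The merged slices show that no automaton can avoid the conflicts, whatever its internal structure.

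The construction is correct for every choice of the preference orders, and only its size depends on chance. The order of a position can therefore be drawn when that position is first reached. We have not looked for an explicit family of orders. The lower bounds also apply to Rabin automata with acceptance on states, which are a special case. Like the bound of \cite{CZ}, they use an alphabet that grows with $n$.

Our two bounds differ by a factor $\mc O(\log^6(2k/n))$ in the exponent. This is a constant for $k=\mc O(n)$, but we have not closed the difference in general. The loss arises because we explore only one branch in each special region and ignore all other regions. For $k$ between $2^{c\sqrt n}$ and $2^{\lfloor n/2\rfloor-1}$, we show only that the number of states exceeds $\hist(n)$.

\begin{thebibliography}{99}
\bibitem{ACMM} David J. Abraham, Katarína Cechlárová, David F. Manlove, and Kurt Mehlhorn. Pareto optimality in house allocation problems. In \emph{ISAAC}, 2004.
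\bibitem{Buchi} J. Richard Büchi. On a decision method in restricted second order arithmetic. In \emph{Logic, Methodology and Philosophy of Science}, pages 1--11, 1962.
\bibitem{CZ} Thomas Colcombet and Konrad Zdanowski. A tight lower bound for determinization of transition labeled Büchi automata. In \emph{ICALP}, pages 151--162, 2009.
\bibitem{FS} Philippe Flajolet and Robert Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.
\bibitem{FKV} Ehud Friedgut, Orna Kupferman, and Moshe Y. Vardi. Büchi complementation made tighter. In \emph{ATVA}, 2004.
\bibitem{LP} Christof Löding and Anton Pirogov. Determinization of Büchi automata: Unifying the approaches of Safra and Muller-Schupp. In \emph{ICALP}, 2019.
\bibitem{Piterman} Nir Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. \emph{Logical Methods in Computer Science}, 3(3), 2007.
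\bibitem{Safra} Shmuel Safra. On the complexity of $\omega$-automata. In \emph{FOCS}, pages 319--327, 1988.
\bibitem{Schewe} Sven Schewe. Tighter bounds for the determinisation of Büchi automata. In \emph{FOSSACS}, pages 167--181, 2009.
\bibitem{SV} Sven Schewe and Thomas Varghese. Determinising parity automata. In \emph{MFCS}, 2014. arXiv:1401.5394.
\bibitem{TD} Cong Tian and Zhenhua Duan. Büchi determinization made tighter. arXiv:1404.1436, 2014.
\bibitem{Yan} Qiqi Yan. Lower bounds for complementation of $\omega$-automata via the full automata technique. \emph{Logical Methods in Computer Science}, 4(1), 2008.
\end{thebibliography}

\appendix

\section{Counting optimal namings}
\label{app:namings}

This section proves Lemma~\ref{lem:namings}. Let $S$ be the set of the $m$ positions, and write $k^{\underline m}:=k(k-1)\cdots(k-m+1)$ for the number of namings.

\begin{proof}[Proof of Lemma~\ref{lem:namings}]
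Fix a naming $\nu$, and say that $p$ \emph{envies} $p'$ if $\nu(p')\prec_p\nu(p)$. If $\nu$ is optimal, then no position prefers an unused name to its own. Moreover, the envy relation is acyclic, since passing the names around a cycle would be an improvement. So $S$ splits into non-empty layers $L_1,\dots,L_h$, where $L_i$ contains the positions whose longest envy path has $i-1$ edges. A position in $L_1$ has its favourite name. A position in $L_i$ with $i\geq2$ prefers only names from earlier layers to its own, and at least one of them belongs to $L_{i-1}$.

Now fix an ordered partition $(L_1,\dots,L_h)$ of $S$. Put $l_i:=|L_i|$ and $k_i:=k-l_1-\dots-l_{i-1}$, and let $l_0:=k_0:=k$. For $p\in L_i$ with $i\ge2$, the condition above says that $\nu(p)$ is the best of the $k_i$ names outside the layers before $L_i$, but not the best of the $k_{i-1}$ names outside the layers before $L_{i-1}$. This has probability
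\[
\frac1{k_i}-\frac1{k_{i-1}}=\frac{l_{i-1}}{k_ik_{i-1}}.
\]
For $i=1$ the probability is $1/k$, which also equals the right-hand side. The events for different positions are independent, and $\prod_ik_{i-1}^{l_i}\ge\prod_ik_i^{l_i}\ge k^{\underline m}$. Summing over all namings and partitions, the expected number of optimal namings is at most
\[
\frac1{k^{\underline m}}\sum_{(L_1,\dots,L_h)}\ \prod_{i=1}^h l_{i-1}^{\,l_i}.
\]
The product counts the maps that send $L_1$ into $[k]$ and every other $L_i$ into $L_{i-1}$. Such a map from $S$ to the disjoint union of $S$ and $[k]$ determines the partition, because $L_i$ consists of the positions that reach $[k]$ in $i$ steps. So the sum is at most $(k+m)^m\le k^me^{m^2/k}$.

Finally, Bernoulli's inequality gives $1-j/k\ge(1-j/m)^{m/k}$ for $0\le j<m$. Therefore $k^{\underline m}/k^m\ge(m!/m^m)^{m/k}\ge e^{-m^2/k}$, and the claim follows.
\end{proof}

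\section{Estimates for random forests}
\label{app:forests}

This section proves Lemma~\ref{lem:random}, using exponential generating functions. A label is counted by $z:=e^x-1$. The series $F:=\sum_tf(t)x^t/t!$ of forests satisfies $F=1+zF^2$. Hence a label together with one forest is counted by
\[
y:=zF=\tfrac12\bigl(1-\sqrt{5-4e^x}\bigr).
\]
History trees are counted by $H:=e^xy$, where $e^x$ accounts for the states that do not occur. History trees in which the subforest at one position of the forest has been replaced by a hole are counted by
\[
C:=e^xz\sum_{d\ge0}(2y)^d=\frac{e^xz}{\sqrt{5-4e^x}},
\]
since each of the $d$ positions above the hole contributes a label, a direction and a forest on the other side.

Let $\rho:=\ln(5/4)$. The functions $F$, $H$ and $C$ are analytic in the unit disc slit along $[\rho,1)$, and $5-4e^x$ has a simple zero at $\rho$. Their coefficients of $x^t$ are positive for $t\ge1$. The transfer theorem for square-root singularities \cite[Chapter~VI]{FS} therefore gives, uniformly for $t\ge1$,
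\begin{equation}
\label{eq:asymp}
[x^t]F=\Theta(\rho^{-t}t^{-3/2}),\qquad[x^t]H=\Theta(\rho^{-t}t^{-3/2}),\qquad[x^t]C=\Theta(\rho^{-t}t^{-1/2}).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
For the third part, the average in question is $[x^s]F\cdot[x^{n-s}]C/[x^n]H$. By \eqref{eq:asymp}, this is $\Omega(n\,s^{-3/2})=\Omega(n/\ell^3)$.

For the other two parts, we show that both probabilities have the form
\[
P_j:=\frac{1}{[x^s]F}\sum_{s/2<t\le s}[x^{s-t}]y^j\cdot[x^t]F ,
\]
where $t$ is the size of the region of $u$. In the first part, each proper prefix of $u$ contributes a label and a forest on the other side, so $j=|u|$. In the second part, let $d$ be the length of the longest common prefix of $u$ and $v$. This prefix contributes only its label $z$. The other $|u|-1$ proper prefixes of $u$ contribute $y$ each, and so do the $\ell-d-1$ remaining proper prefixes of $v$. The position $v$ contributes $zF^2$. The product is $y^j$ with $j=|u|+\ell-d$. In both cases $j\le2\ell$, and it suffices to show $P_j=\Omega(2^{-j})$.

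Since $2y(\rho)=1$, the series $2y(\rho x)$ is the probability generating function of a random variable $\xi$ with values in $\mathbb N$. Let $\Xi$ be the sum of $j$ independent copies of $\xi$. Then $[x^{s-t}]y^j=2^{-j}\rho^{t-s}\Pr[\Xi=s-t]$. By \eqref{eq:asymp}, we have $\rho^t[x^t]F=\Omega(\rho^s[x^s]F)$ for $1\le t\le s$. So
\[
P_j=\Omega\bigl(2^{-j}\Pr[\Xi<s/2]\bigr).
\]
Using $e^{-1/s}\ge1-1/s$, we get
\[
1-\mathbb E\bigl[e^{-\xi/s}\bigr]=\sqrt{5-4\exp(\rho e^{-1/s})}\le\sqrt{5\rho/s}<\frac{1.1}{\sqrt s}.
\]
Hence $\mathbb E[1-e^{-\Xi/s}]\le1.1j/\sqrt s\le1.1/6$, because $\sqrt s=12\ell$. By Markov's inequality,
\[
\Pr[\Xi\ge s/2]\le\frac{1.1}{6\,(1-e^{-1/2})}<\frac12 ,
\]
and so $P_j=\Omega(2^{-j})$.
\end{proof}

\end{document}
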